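# A Dichotomy for Integer Reachability in Vector Addition Systems with Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integer reachability in data VASS: vector addition systems with states whose registers and counters refer to atoms from an infinite data domain, and whose counters may become negative. Guttenberg, Kamiński, and Lasota recently proved the problem decidable for equality atoms and asked what happens over other domains, in particular over ordered atoms. Our main result answers the question for every homogeneous domain with a finite relational signature: integer reachability is decidable if and only if the domain is monadically stable.

The problem is therefore decidable for nested equality atoms of any depth. It is undecidable for the random graph, and for ordered atoms already with two registers. For the lower bound, we show that a domain that is not monadically stable contains long chains or long induced paths, and that either suffices to simulate a two-counter machine. For the upper bound, we give a decomposition algorithm. Its termination rests on a Ramsey argument that splits long cycles by exchanging atoms between two of their factors.

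## 1 Introduction

We study reachability questions for vector addition systems with states (VASS) that manipulate data. A *data VASS* has finitely many control states and registers. The registers hold *atoms*, which are elements of an infinite relational structure called the *data domain*. Every atom carries its own copy of finitely many counters. A transition picks some atoms, tests the relations among them, and updates their counters and the registers.

The domain determines what can be modeled. Equality atoms $(\mathbb N,=)$ represent process identifiers. Ordered atoms $(\mathbb Q,<)$ represent priorities or timestamps. Nested equality atoms represent hierarchical identifiers, such as a thread within a process within a machine.

Unfortunately, reachability is undecidable for ordered atoms [20] and, as Danieli [6] has just shown, even for equality atoms. A standard over-approximation is *integer reachability*, in which counters may drop below zero. Without data, this problem is NP-complete [9]. With data, the counters still enforce global constraints. Consider the following program, where `*` is a nondeterministic choice:

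```
guess x;
do { guess y; assume R(x,y); c(x)--; c(y)++; x := y; } while (*);
```

It can end with all counters at zero exactly when $R$ has a cycle. This is possible if $R$ is $\neq$, but not if $R$ is $<$. In general, a run with total effect zero must return to atoms that left the registers long ago, and the domain restricts how it can do so.

Guttenberg, Kamiński, and Lasota [8] proved that integer reachability is decidable for equality atoms. They left open its decidability over other data domains, naming ordered atoms and tuples of equality atoms.

We settle the question for all homogeneous domains with a finite relational signature, the usual setting for Petri nets with data [18]. The problem is decidable exactly when the domain is *monadically stable*, a notion from model theory due to Baldwin and Shelah [1]. This extends decidability from equality atoms to nested equality atoms of every depth. It also shows that over ordered atoms, where coverability is decidable [20], the integer relaxation is not.

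For undecidability, we isolate two obstructions: long chains in a definable partial order, and long induced paths in a definable graph. Chains are easy to exploit. Paths take more work, because the system must certify that a guessed sequence has no shortcuts, although its counters are tested only once, at the end. We achieve this by carrying each new element along the whole path.

For decidability, we repeatedly find the transitions that can be used only boundedly often and guess their occurrences. The difficulty is termination. Every guess names new atoms, and descending chains of definable sets need not stabilize when the number of parameters grows. We first show that the effect of a long cycle is a sum of effects of short ones. From this we deduce that only finitely many atoms ever behave differently from fresh ones.

**Related Work.** The closest result is that of [8]. Our upper bound contains it as a special case, and we claim no novelty for that case. The proof here does not use it, but individual steps may have counterparts in [8]. Earlier work treats linear equations over data, which correspond to systems without states and registers. Solvability over $\mathbb N$ is NP-complete for equality atoms [11]. It is decidable for ordered atoms [10] and for $k$-element sets of equality atoms [12].

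Classifying homogeneous domains by decidability was proposed by Lasota [18], for coverability and related problems. Long paths appear as a source of undecidability in work of Lasota and Piórkowski [19]. Danieli [6] also forces each new atom to be compared with all earlier ones, by a mechanism that needs non-negative counters.

Our algorithm follows the decomposition pattern of Mayr [21] and Kosaraju [15], which has been used with data for bi-reachability [13]. Summing over orbits and symmetrizing are familiar from orbit-finite linear programming [7]. Lemma 15 extends a criterion of [11] to trees. Using Ramsey's theorem to find two objects whose identities can be switched along part of a run is a technique of Baumann, Majumdar, Thinniyam, and Zetzsche [2]. Lemma 13 applies it to subtrees of atoms, each switched at its own time.

## 2 Vector Addition Systems with States and Data (Data VASS)

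### 2.1 Preliminary Definitions

*Data Domains.* A *data domain* is a countably infinite structure $\mathbb A$ over a finite relational signature that is *homogeneous*: every isomorphism between finite substructures extends to an automorphism. *Definable* means first-order definable with finitely many parameters.

We use the following standard facts. A data domain is $\omega$-categorical. Every relation preserved by the automorphisms that fix a finite tuple $\bar p$ has a quantifier-free definition with parameters $\bar p$. Every finite tuple in an elementary extension has the same type as some tuple in $\mathbb A$.

A structure is *stable* if there is no formula $\varphi(\bar x,\bar y)$ that admits, for every $n$, tuples $\bar a_1,\bar b_1,\dots,\bar a_n,\bar b_n$ with $\varphi(\bar a_i,\bar b_j)\Leftrightarrow i\le j$. It is *monadically stable* if all its expansions by unary predicates are stable. An example is the domain of *nested equality atoms* of depth $h$. Its universe is $\mathbb N^h$, and for each $i\le h$ it has the relation "the first $i$ coordinates agree."

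*Graphs.* Graphs are directed and may have parallel edges. Walks may repeat vertices and edges. Closed walks are non-empty. Every vertex is reachable from itself.

*Two-Counter Machines.* A *two-counter machine* $\mathcal M$ is a finite automaton over the letters $\mathsf{inc}_c,\mathsf{dec}_c,\mathsf{zero}_c$ for $c\in\{1,2\}$. A word is *valid* if, when it is executed from $(0,0)$, no counter becomes negative and $\mathsf{zero}_c$ occurs only when counter $c$ is zero. It is undecidable whether $\mathcal M$ accepts a valid word [22]. We may assume that all accepted words begin and end with $\mathsf{zero}_1\mathsf{zero}_2$.

### 2.2 Data VASS

A *data VASS* over $\mathbb A$ has a finite set of *states*, each with a number of *registers*, a finite set $P$ of *counters*, and a finite set of *rules*. It has distinct initial and final states $s$ and $t$, which have no registers. A rule has the form
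$$q(\bar x)\xrightarrow{\ \varphi,\,w\ }q'(\bar x').$$
Here $\varphi$ is a quantifier-free formula over a finite set $Z$ of variables, $\bar x$ and $\bar x'$ are tuples over $Z$, and $w\colon Z\to\mathbb Z^P$.

The data VASS defines a graph. Its vertices are the pairs $(q,\bar a)$ of a state and register contents. Each rule, together with a valuation $\nu\colon Z\to\mathbb A$ that satisfies $\varphi$, gives an edge $e$ from $(q,\nu(\bar x))$ to $(q',\nu(\bar x'))$. The *effect* of $e$ is the function
$$\mathrm{eff}(e)\colon\mathbb A\to\mathbb Z^P,\qquad a\mapsto\textstyle\sum_{\nu(z)=a}w(z).$$
The effect of a walk is the sum of the effects of its edges. A *zero run* is a walk from $s$ to $t$ with effect $0$.

We describe data VASS by programs, as in the introduction. A program may test any fixed definable relation. To do so, it first guesses a tuple in the orbit of the parameters and keeps it in registers.

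### 2.3 Decision Problems and Main Results

For a fixed data domain $\mathbb A$, the *integer reachability problem* $\mathsf{ZREACH}[\mathbb A]$ is the following.

> **Given** A data VASS over $\mathbb A$.
> **Question** Does it have a zero run?

The version with arbitrary source and target configurations reduces to this one. A first rule guesses the atoms of the two configurations up to automorphism, adds the source counter values, and subtracts the target values. It keeps these atoms in extra registers, so that a last rule can check the target registers. Counters without data can be stored at one atom that is kept in a register.

*Previous Work: Equality Atoms.* The problem $\mathsf{ZREACH}[(\mathbb N,=)]$ is decidable [8].

*This Paper: All Data Domains.* We prove the following.

**Theorem 1 (Dichotomy).** *For every data domain $\mathbb A$, the problem $\mathsf{ZREACH}[\mathbb A]$ is decidable if and only if $\mathbb A$ is monadically stable.*

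We say that $\mathbb A$ *has chains* if some definable strict partial order on $\mathbb A$ has arbitrarily long finite chains.

Given a finite set $F$, we call the elements of $\mathbb A\times F$ *cells*. A relation $\to$ on cells is definable if $\{(a,b)\mid (a,f)\to(b,g)\}$ is definable for all $f,g\in F$. An *induced path* is a sequence of distinct cells $x_0,\dots,x_n$ with $x_i\to x_j\Leftrightarrow j=i+1$. We say that $\mathbb A$ *has paths* if, for some $F$, a definable relation on cells has arbitrarily long induced paths.

Theorem 1 follows from the next four statements.

**Theorem 2 (Chains).** *If $\mathbb A$ has chains, then $\mathsf{ZREACH}[\mathbb A]$ is undecidable. For $(\mathbb Q,<)$, two registers suffice.*

**Theorem 3 (Paths).** *If $\mathbb A$ has paths, then $\mathsf{ZREACH}[\mathbb A]$ is undecidable.*

**Proposition 4.** *A data domain that is not monadically stable has chains or paths.*

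**Theorem 5 (Decidability).** *If $\mathbb A$ is monadically stable, then $\mathsf{ZREACH}[\mathbb A]$ is decidable.*

We prove them in this order.

## 3 Warm-Up: Chains

We prove Theorem 2. Let $\prec$ be a definable strict partial order with arbitrarily long chains, and let $\mathcal M$ be a two-counter machine. Our data VASS has one counter for each of the six letters of $\mathcal M$.

In a first phase, it guesses a word $w_1\cdots w_n$ accepted by $\mathcal M$, letter by letter, together with atoms $a_1\prec\dots\prec a_n$. It increments counter $w_i$ at atom $a_i$. This needs one register. Then it runs the following check, first for $c=1$ and then for $c=2$:

```
guess z; zero_c(z)--;
while (*) {
  guess z'; assume z ≺ z'; zero_c(z')--;
  while (*) { guess x,y; assume z ≺ x ≺ y ≺ z'; inc_c(x)--; dec_c(y)--; }
  z := z';
}
```

The body of the inner loop is a single rule. Hence only $z$, $z'$, and the parameters of $\prec$ occupy registers.

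Since $\prec$ is a strict partial order, the $a_i$ are distinct and $a_i\prec a_j$ holds exactly when $i<j$. The total effect is zero if and only if the checks decrement each pair $(w_i,a_i)$ once and decrement nothing else. In that case, $z$ runs through the positions of $\mathsf{zero}_c$ in increasing order. The inner loop then matches the occurrences of $\mathsf{inc}_c$ bijectively with later occurrences of $\mathsf{dec}_c$, with no $\mathsf{zero}_c$ inside a matched pair.

Such a matching exists if and only if the operations on $c$ between any two consecutive zero tests of $c$ form a well-bracketed word. This holds for both counters exactly when $w_1\cdots w_n$ is valid. Since $\prec$ has chains of every length, there is a zero run if and only if $\mathcal M$ accepts a valid word. ∎

## 4 Paths

### 4.1 From Two-Counter Machines to Domains with Paths

We now prove Theorem 3. Let $\to$ be a definable relation on cells with arbitrarily long induced paths. A data VASS can treat cells like atoms, by keeping their $F$-components in its states and counter names.

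*Idea.* An induced path can serve as a number line for two registers. To build one, we add one cell at a time. A new cell $x$ is compared with the cells on a walk from the first cell $r$, until the walk reaches a predecessor of $x$. One counter ensures that the walk uses only cells that are added at some time. A second counter ensures that the path does not branch.

*Formal construction.* We use the counters `last` and `pass`.

```
main() {
  guess r; assume not (r → r); enroll(r);
  while (*) { guess x; append(x); }
  guess y; last(y)--;
  simulate();
}
enroll(x) { last(x)++; while (*) pass(x)++; }
append(x) {
  assume not (x → x); y := r;
  loop {
    assume x ≠ y and not (x → y);        // the call visits y
    if (y → x) break;                    // the call stops at y
    guess y'; assume y → y'; pass(y')--; y := y';
  }
  last(y)--; enroll(x);
}
```

The procedure `simulate` sets two registers $r_1,r_2$ to $r$ and guesses a word accepted by $\mathcal M$. For $\mathsf{inc}_c$, it guesses $y$ with $r_c\to y$, decrements $\mathtt{pass}(y)$, and sets $r_c:=y$. For $\mathsf{dec}_c$, it does the same with $y\to r_c$. For $\mathsf{zero}_c$, it tests $r_c=r$.

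A cell is *enrolled* in a run if `enroll` is called on it at any time.

**Lemma 6.** *In a zero run, the enrolled cells form an induced path that starts in $r$.*

*Proof.* Suppose the run makes $n$ calls of `append`. We use three observations.

1. Every visited cell is enrolled, because only `enroll` increments `pass`.
2. If a call with argument $x$ visits $y$, then $x\ne y$ and $x\not\to y$, and the call stops there if and only if $y\to x$.
3. The number of calls that stop at $y$ is at most the number of times $y$ is enrolled, because $\mathtt{last}(y)$ ends at zero.

Put $x_0=r$. By induction on $i\le n$, we find distinct calls $C_1,\dots,C_i$ with arguments $x_1,\dots,x_i$ such that $C_l$ visits exactly $x_0,\dots,x_{l-1}$, and every remaining call begins by visiting $x_0,\dots,x_i$. The calls need not occur in this order in the run. The case $i=0$ is clear, so assume the claim for some $i<n$.

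By (2), the cell $x_i$ differs from $x_0,\dots,x_{i-1}$ and from the arguments of all remaining calls. It is therefore enrolled only once. By (3), at most one call stops at $x_i$.

Let $y$ be an enrolled cell with $x_i\to y$. By (2) and the test $x_i\not\to x_i$, we have $y\notin\{x_0,\dots,x_i\}$. So $y$ is the argument of a remaining call, and this call stops at $x_i$. Hence $x_i$ has at most one enrolled successor.

It also has at least one. There is a remaining call, and this call either stops at $x_i$ or, by (1), moves on to an enrolled successor. Let $x_{i+1}$ be the unique enrolled successor, and let $C_{i+1}$ be the call that stops at $x_i$. All other remaining calls move on to $x_{i+1}$. This completes the induction.

For $i=n$, the enrolled cells are $x_0,\dots,x_n$. For $l<j$, observation (2) applied to $C_j$ gives $x_j\ne x_l$, $x_j\not\to x_l$, and $x_l\to x_j\Leftrightarrow l=j-1$. Loops are excluded by the explicit tests. ∎

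*Proof of Theorem 3.* In a zero run, `simulate` uses only enrolled cells. By Lemma 6, the positions of $r_1$ and $r_2$ on the path behave as the counters of $\mathcal M$. So the guessed word is valid.

Conversely, suppose $\mathcal M$ accepts a valid word along which the counters are at most $n$. Take an induced path $x_0,\dots,x_n$ and let $r=x_0$. Append $x_1,\dots,x_n$, always walking along this path, decrement $\mathtt{last}(x_n)$, and simulate the word. If each `enroll(x)` increments $\mathtt{pass}(x)$ as often as the run decrements it, we obtain a zero run. ∎

### 4.2 From Model Theory to Chains and Paths

We prove Proposition 4 from three known results. In a stable theory, we write $A\perp_D B$ for forking independence over $D$, computed in a large saturated model. Forking is *totally trivial* if $A\perp_D B$ and $A\perp_D C$ imply $A\perp_D BC$. It is *transitive on singletons* if $a\not\perp_D b$ and $b\not\perp_D c$ imply $a\not\perp_D c$ for all elements $a,b,c$ and all sets $D$.

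- **(M1)** In an unstable theory, some formula $\varphi(x,y)$ with parameters, in two single variables, either defines a strict partial order with infinite chains or has the independence property (Shelah [23, Section 1]; see also Simon [24]). The latter means that for every $n$ there are $b_1,\dots,b_n$ such that each $I\subseteq\{1,\dots,n\}$ equals $\{j\mid\varphi(a,b_j)\}$ for some $a$.
- **(M2)** A stable data domain is $\omega$-stable and has totally trivial forking. Indeed, it is $\omega$-stable [16], hence one-based [5], and one-based homogeneous structures with a finite relational signature have totally trivial forking [14, Section 2.3].
- **(M3)** A stable theory is monadically stable if and only if forking is totally trivial and transitive on singletons ([1]; see [4, Fact 2.8]).

A *zigzag* of a binary relation $R$ is a sequence $a_0,\dots,a_n$ such that, for all even $i$ and odd $j$, we have $R(a_i,a_j)\Leftrightarrow|i-j|=1$.

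If a definable $R$ has arbitrarily long zigzags, then $\mathbb A$ has paths. To see this, take $F=\mathbb Z/4\mathbb Z$. Let $(a,f)\to(b,g)$ hold if $g=f+1$ and, in addition, $R(a,b)$ for even $f$ and $R(b,a)$ for odd $f$. The cells $x_i=(a_i,\ i\bmod 4)$ satisfy $x_i\to x_j\Leftrightarrow j=i+1$. This also forces $x_0,\dots,x_{n-1}$ to be distinct.

*Proof of Proposition 4.* If $\mathbb A$ is unstable, we apply (M1). A partial order gives chains. A formula with the independence property has arbitrarily long zigzags: use the $b_j$ at the odd positions.

Now let $\mathbb A$ be stable but not monadically stable. By (M2) and (M3), there are $a,b,c$ and $D$ with
$$a\not\perp_D b,\qquad b\not\perp_D c,\qquad a\perp_D c.$$
By $\omega$-stability, $abc\perp_{D_0}D$ for some finite $D_0\subseteq D$. The three statements then hold over $D_0$ as well. So we may assume that $D$ is finite and contained in $\mathbb A$, and we omit it from the notation. The relation $R(x,y)$ given by $x\not\perp y$ depends only on the type of $(x,y)$ over $D$, so it is definable.

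Let $a_0=a$. Given $a_0,\dots,a_{2k}$, use the existence of non-forking extensions to choose $a_{2k+1},a_{2k+2}$ with two properties. First, $(a_{2k},a_{2k+1},a_{2k+2})$ has the type of $(a,b,c)$ if $k$ is even and of $(c,b,a)$ if $k$ is odd. Second,
$$a_{2k+1}a_{2k+2}\perp_{a_{2k}}a_0\dots a_{2k}.\tag{1}$$

Consecutive elements are dependent. Since $a_{2k+2}\perp a_{2k}$, equation (1) and the transitivity rule for $\perp$ give $a_{2k+2}\perp a_0\dots a_{2k}$. Thus $a_i\perp a_j$ for even $i$ and odd $j\le i-3$.

Finally, let $j=2k+1$ and let $i\le j-3$ be even. We have just shown that $a_i\perp a_{2k}$, and (1) gives $a_i\perp_{a_{2k}}a_j$. Hence $a_i\perp a_j$. So the sequence is a zigzag, and each of its finite prefixes has a copy in $\mathbb A$. ∎

## 5 Monadically Stable Domains

The rest of the paper proves Theorem 5. We first replace the domain by a tree. We then state three propositions and derive the algorithm from them.

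### 5.1 From Data VASS to Tree Systems

Let $T=\mathbb N^{\le h}$ be the tree of words of length at most $h$, and let $G$ be its group of automorphisms as a rooted tree. We write $T_x$ for the set of nodes with prefix $x$. For siblings $x,y$, the automorphism $(x\ y)$ exchanges $xw$ and $yw$ for all $w$ and fixes all other nodes. A *vector* is a function $T\to\mathbb Q^d$ that is zero almost everywhere. The group $G$ acts on vectors by moving their entries.

A *base* is a finite, non-empty, prefix-closed set $S\subseteq T$. Its pointwise stabilizer is $G_S$. A set is *$S$-invariant* if $G_S$ preserves it.

A *tree system* is a graph $(V,E)$ with vertices $s,t$ and an integer vector $\mathrm{eff}(e)$ for each edge, subject to the following conditions.

- Each vertex and each edge consists of a label from a finite set and a tuple of nodes of bounded length. Its *support*, written $\mathrm{supp}$, is the least base containing these nodes.
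- The sets $V$ and $E$ are preserved by $G$, which fixes $s$ and $t$. The source, target, and effect maps commute with $G$.
- The support of an edge contains the supports of its endpoints and all nodes where its effect is non-zero.

The support of a walk is the union of the supports of its edges. Zero runs are defined as before.

The $G_S$-orbit of a tuple of nodes is determined by the lengths of the longest common prefixes of any two nodes, possibly equal, from the tuple and $S$. So there are finitely many orbits of tuples of each length, and we can compute representatives. We represent $S$-invariant sets by lists of orbits. Boolean operations and projections are computable. So are transitive closures, because an increasing sequence of $S$-invariant relations stabilizes.

**Lemma 7.** *If $\mathbb A$ is monadically stable, then $\mathsf{ZREACH}[\mathbb A]$ reduces to the existence of a zero run in a tree system.*

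*Proof.* By Bodor [3, Theorem 1.2], every $\omega$-categorical monadically stable structure is obtained, up to isomorphism, from the one-element set by three operations. These are finite disjoint unions (with a predicate for each part), infinite copies (with the relation "in the same copy"), and first-order reducts.

We claim that every structure obtained in this way is isomorphic to one whose universe is a subset of $T\times F$, for some $h$ and some finite $F$, and whose universe and relations are preserved by $G$. For the one-element set, take the root. For a disjoint union, take the largest height and disjoint sets $F$. For infinite copies, increase $h$ by one and represent $(x,f)$ in the $i$-th copy by $(ix,f)$. A reduct keeps all automorphisms. This proves the claim.

Fix such a presentation of $\mathbb A$. It is given by finitely many orbits. In the graph of a data VASS, move the $F$-components of all atoms into the labels. Treat counter $p$ of atom $(x,f)$ as coordinate $(p,f)$ at node $x$. The result is a computable tree system with the same zero runs. ∎

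From now on, we fix a tree system and a bound $r$ on the size of the support of an edge.

### 5.2 Balanced Edges and Schemes

A *circulation* on $U\subseteq E$ is a function $f\colon U\to\mathbb Q_{\ge0}$, zero almost everywhere, with equal inflow and outflow at each vertex. Its effect is $\sum_e f(e)\,\mathrm{eff}(e)$. We identify a closed walk with the circulation that counts its edges. Every circulation is a non-negative combination of closed walks.

Let $K(U)$ be the cone of effects of circulations on $U$. Let $L(U)=K(U)\cap-K(U)$, which is a vector space. An edge is *balanced* in $U$ if some circulation on $U$ with effect $0$ is positive on it. We write $U^\flat$ for the set of balanced edges.

**Lemma 8.**

(a) *A closed walk $\gamma$ in $U$ lies in $U^\flat$ if and only if $\mathrm{eff}(\gamma)\in L(U)$.*

(b) *Every edge of $U^\flat$ lies on a closed walk in $U^\flat$. Every vector of $L(U)$ is a non-negative combination of effects of such walks.*

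*Proof.* (a) If $\gamma$ lies in $U^\flat$, some circulation $f\ge\gamma$ on $U$ has effect $0$. Then $f-\gamma$ shows that $-\mathrm{eff}(\gamma)\in K(U)$. Conversely, if a circulation $f$ has effect $-\mathrm{eff}(\gamma)$, then $f+\gamma$ shows that all edges of $\gamma$ are balanced.

(b) A circulation with effect $0$ uses only balanced edges, and it decomposes into closed walks. If $f$ and $f'$ have effects $u$ and $-u$, then $f+f'$ has effect $0$, so $f$ uses only balanced edges. ∎

A *scheme* $(U;e_1,\dots,e_m)$ consists of a set $U\subseteq E$ that is $S$-invariant for some base $S$, and a sequence of edges. Its *anchors* are $s_0=s$ and the targets $s_i$ of the edges $e_i$. Let $t_{i-1}$ be the source of $e_i$, and let $t_m=t$. A walk *follows* the scheme if it has the form $\gamma_0e_1\gamma_1\cdots e_m\gamma_m$, where $\gamma_i$ is a possibly empty walk in $U$ from $s_i$ to $t_i$. A *solution* is a zero run that follows the scheme. A *base of the scheme* is a base $S$ that contains the supports of the $e_i$ and for which $U$ is $S$-invariant.

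A scheme $(U';e'_1,\dots,e'_{m'})$ is a *refinement* of $(U;e_1,\dots,e_m)$ if

- for each $i$, the vertices $s_i'$ and $t_i'$ are mutually reachable in $U^\flat$, and
- $U'$ consists of the edges on closed walks in $U^\flat$ through some anchor $s'_i$.

Thus $U'$ is a union of finitely many strongly connected components of $U^\flat$. The *initial scheme* has $U=E$ and $m=0$. Every zero run is a solution of it. A scheme is *perfect* if it arises from the initial scheme by one or more refinements and satisfies $U=U^\flat$.

**Proposition 9.** *Given a scheme, one can compute finitely many refinements such that, if the scheme has a solution, then so does one of them.*

**Proposition 10.** *There is an algorithm that, given a perfect scheme, correctly reports either that the tree system has a zero run or that the scheme has no solution.*

**Proposition 11.** *Every infinite sequence of successive refinements of the initial scheme contains a perfect scheme.*

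*Proof of Theorem 5.* Build a tree of schemes with the initial scheme at the root. The children of the root, and of each non-perfect scheme, are given by Proposition 9. Its proof also shows that $U^\flat$ is computable, so we can recognize perfect schemes. By Proposition 11 and König's lemma, the tree is finite.

Apply Proposition 10 to all perfect leaves, and answer yes if a zero run is reported for one of them. This answer is sound. Conversely, if there is a zero run, then some perfect leaf has a solution. For this leaf, the algorithm must report a zero run. ∎

### 5.3 Computing Refinements

Let $U$ be $S$-invariant. For $f\colon U\to\mathbb Q$, zero almost everywhere, let $\partial f$ list the inflow minus the outflow at each vertex, together with the effect of $f$. This is a function on $V\cup(T\times\{1,\dots,d\})$. A non-negative $f$ is a circulation with effect $0$ exactly when $\partial f=0$.

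For a function $g$ of either kind, let $\sigma(g)$ list the sums of $g$ over the finitely many $G_S$-orbits. Since $\partial$ is linear and commutes with $G$, there is a computable integer matrix $\mathbf M$ with
$$\sigma(\partial f)=\mathbf M\,\sigma(f).$$

**Lemma 12.** *If $\mathbf M\sigma(f)=0$, then there is a finite subgroup $H\le G_S$ such that $\bar f=\frac1{|H|}\sum_{\pi\in H}\pi f$ satisfies $\partial\bar f=0$.*

*Proof.* Choose $n$ so that $B=\{0,\dots,n\}^{\le h}$ contains $S$ and the supports of all edges used by $f$. Let $H$ consist of the automorphisms of the finite tree $B$ that fix $S$ pointwise. We extend them to $T$ by $\pi(xiw)=\pi(x)iw$ for $x\in B$ and $i>n$.

An isomorphism between prefix-closed subsets of $B$ extends, level by level, to an automorphism of $B$. Hence two tuples over $B$ in the same $G_S$-orbit are in the same $H$-orbit.

The function $\partial\bar f$ is $H$-invariant, and it vanishes at all arguments that involve a node outside $B$. So within one $G_S$-orbit, it takes a single value on all arguments over $B$. Its sum over the orbit is an entry of $\mathbf M\sigma(\bar f)=\mathbf M\sigma(f)=0$. Therefore this value is $0$. ∎

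*Proof of Proposition 9.* Let $S$ be a base of the scheme. By Lemma 12, an orbit $O\subseteq U$ lies in $U^\flat$ if and only if some $y\ge0$ satisfies $\mathbf My=0$ and $y(O)>0$. We can thus compute $U^\flat$ by linear programming.

Take a solution, and let $f$ count the edges of $\gamma_0,\dots,\gamma_m$. Then $\partial f$ is determined by the scheme. Hence $\sigma(f)$ lies in a computable polyhedron $\{y\ge0\mid\mathbf My=b\}$. The sum of the coordinates of the unbalanced orbits vanishes on the recession cone $\{y\ge 0\mid\mathbf My=0\}$. It is therefore bounded on the polyhedron by a computable number $n$.

Cut the solution at $e_1,\dots,e_m$ and at the unbalanced edges of the $\gamma_i$. We cut at no more than $m+n$ edges, and the remaining pieces lie in $U^\flat$. By Lemma 8(b), each non-empty piece extends to a closed walk in $U^\flat$. So the sequence of cut edges defines a refinement, and the run is a solution of it.

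Up to $G_S$, there are finitely many sequences of at most $m+n$ edges. The group $G_S$ preserves $U^\flat$ and maps zero runs to zero runs. It thus suffices to output one refinement for each representative sequence that satisfies the reachability condition. The corresponding set $U'$ is computable, and it is invariant for the union of $S$ and the supports of the sequence. ∎

## 6 From Long Cycles to Short Cycles

Propositions 10 and 11 both rest on the following lemma. In a finite graph, one would cut a long closed walk at a repeated vertex. Here, a long closed walk need not repeat any vertex.

**Lemma 13 (Switching).** *One can compute $N$ such that the following holds. For every closed walk $\gamma$ of length greater than $N$, there are two shorter closed walks $\gamma_1,\gamma_2$, each sharing a vertex with $\gamma$, such that $\mathrm{eff}(\gamma_1)+\mathrm{eff}(\gamma_2)=\mathrm{eff}(\gamma)$.*

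We call a walk *short* if its length is at most $N$. The walks $\gamma_1$ and $\gamma_2$ may use edges that $\gamma$ does not use. Before proving Lemma 13, we show that refinements retain these edges.

**Lemma 14.** *Let $E=U_0\supseteq U_1\supseteq\cdots$ be the edge sets of successive refinements of the initial scheme, and let $L_j=L(U_j)$.*

(a) *For $j\ge1$, a closed walk that shares a vertex with an edge of $U_j$ and has its effect in $L_{j-1}$ lies in $U_j$.*

(b) *The effect of a closed walk in $U_j^\flat$ is a sum of effects of short closed walks in $U_j^\flat$.*

*Proof.* Note that $L_0\supseteq L_1\supseteq\cdots$.

(a) The walk lies in $U_{j-1}$, trivially for $j=1$ and by induction otherwise. By Lemma 8(a), it lies in $U_{j-1}^\flat$. It meets one of the components of $U_{j-1}^\flat$ that make up $U_j$, so it lies in that component.

(b) Let $\gamma$ be a closed walk in $U_j^\flat$ that is not short, and take $\gamma_1,\gamma_2$ from Lemma 13. By induction on the length, it suffices to show that both lie in $U_j^\flat$. We show by induction on $i\le j$ that both lie in $U_i^\flat$.

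First, both lie in $U_i$. This is trivial for $i=0$. For $i>0$, their effects are in $L_{i-1}$ by Lemma 8(a), so part (a) applies. Hence both effects are in $K(U_i)$. Since $\mathrm{eff}(\gamma)\in L_i$, we also have
$$-\mathrm{eff}(\gamma_1)=\mathrm{eff}(\gamma_2)-\mathrm{eff}(\gamma)\in K(U_i),$$
and symmetrically for $\gamma_2$. So both effects are in $L_i$, and Lemma 8(a) finishes the step. ∎

### Proof of Lemma 13

*Idea.* We find two factors of $\gamma$ that are copies of each other. We then exchange their private subtrees one at a time, each at a moment when it is absent from the registers. The first factor now ends where the second one ended, and vice versa. This splits $\gamma$ in two.

The *core* of a walk is the intersection of the supports of its vertices. For a non-empty walk, it has between $1$ and $r$ nodes. Two walks $\alpha,\alpha'$ are *twins* if they have the same core and $\alpha'=\pi\alpha$ for some $\pi\in G$ that fixes $\mathrm{supp}(\alpha)\cap\mathrm{supp}(\alpha')$ pointwise.

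*Finding twins.* For each $n\ge 1$, we can compute $m(n)$ such that any list of $m(n)$ walks of length $n$ with the same core contains twins.

Indeed, the walks of length $n$ fall into finitely many $G$-orbits. So a long list contains many walks $\alpha_i=\pi_i\alpha_1$ from one orbit. Enumerate $\mathrm{supp}(\alpha_1)$ as $x_1,\dots,x_l$, where $l\le rn$, and put $x^i_a=\pi_ix_a$. Color each pair $i<j$ by the set $\{(a,b)\mid x^i_a=x^j_b\}$. If the list is long enough, Ramsey's theorem gives a monochromatic triple $i<j<k$. For each $(a,b)$ in its color, we have
$$x^j_b=x^i_a=x^k_b=x^j_a,$$
so $a=b$. Hence $\pi_j\pi_i^{-1}$ fixes every common node of $\alpha_i$ and $\alpha_j$, and these walks are twins.

Let $n_0=1$, $n_{i+1}=m(n_i)\,n_i$, and $N=n_r$. Start with a factor of $\gamma$ of length $n_r$. Given a factor of length $n_{i+1}$, cut it into $m(n_i)$ blocks of length $n_i$. If all blocks have the same core as the factor, then two of them are twins. Otherwise, continue with a block whose core is strictly larger. The core cannot grow $r$ times, so we obtain
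$$\gamma=\beta_0\,\alpha\,\beta_1\,\alpha'\,\beta_2$$
with non-empty twins $\alpha$ and $\alpha'=\pi\alpha$.

*Exchanging subtrees.* Let $J=\mathrm{supp}(\alpha)\cap\mathrm{supp}(\alpha')$. This base contains the common core. Let $Y$ be the set of prefix-minimal nodes of $\mathrm{supp}(\alpha)\setminus J$.

For $y\in Y$, the parent of $y$ is in $J$, so $\pi y$ is a sibling of $y$. Moreover $\pi y\notin J$, since $\pi$ is injective and fixes $J$. Thus $\mathrm{supp}(\alpha)$ avoids $T_{\pi y}$, and $\mathrm{supp}(\alpha')$ avoids $T_y$. The subtrees $T_y$ and $T_{\pi y}$, for $y\in Y$, are pairwise disjoint.

Let $\tau_y\in G$ act as $\pi$ on $T_y$, as $\pi^{-1}$ on $T_{\pi y}$, and as the identity elsewhere. These involutions commute. Their product agrees with $\pi$ on $\mathrm{supp}(\alpha)$ and with $\pi^{-1}$ on $\mathrm{supp}(\alpha')$.

Let $\alpha$ have vertices $v_0,\dots,v_n$ and edges $e_1,\dots,e_n$. Write $v_i'=\pi v_i$ and $e_i'=\pi e_i$. If $y\notin\mathrm{supp}(v_i)$, then $\tau_y$ fixes both $v_i$ and $v_i'$. Let $\theta_i$ be the product of the $\tau_y$ with
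$$y\notin\mathrm{supp}(v_0)\cap\dots\cap\mathrm{supp}(v_i).$$
Then:

- $\theta_0$ fixes $v_0$ and $v_0'$;
- $\theta_{i-1}$ and $\theta_i$ agree on $v_i$ and $v_i'$, since they differ only by factors $\tau_y$ with $y\notin\mathrm{supp}(v_i)$;
- $\theta_n$ is the product of all $\tau_y$, since the core lies in $J$, so it exchanges $v_n$ and $v_n'$.

Consequently, the edges $\theta_{i-1}e_i$ form a walk $\tilde\alpha$ from $v_0$ to $v_n'$. The edges $\theta_{i-1}e_i'$ form a walk $\tilde\alpha'$ from $v_0'$ to $v_n$.

The vector $\mathrm{eff}(e_i)+\mathrm{eff}(e_i')$ equals $\mathrm{eff}(e_i)$ on $T_y$ and $\pi\,\mathrm{eff}(e_i)$ on $T_{\pi y}$. So it is fixed by every $\tau_y$, and hence by $\theta_{i-1}$. Therefore $\tilde\alpha$ and $\tilde\alpha'$ have the same total effect as $\alpha$ and $\alpha'$.

Take $\gamma_1=\beta_0\tilde\alpha\beta_2$ and $\gamma_2=\beta_1\tilde\alpha'$. These closed walks are non-empty, and their lengths add up to that of $\gamma$. They contain $v_0$ and $v_n$, respectively. ∎

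## 7 Perfect Schemes

### 7.1 From Perfect Schemes to Subgroup Membership

We prove Proposition 10 by a reduction to the following problem.

**Lemma 15.** *Given a base $S$ and integer vectors $v,g_1,\dots,g_k$, it is decidable whether $v$ belongs to the group $\Lambda$ generated by the $G_S$-orbits of $g_1,\dots,g_k$.*

*Proof of Proposition 10.* Let $(U;e_1,\dots,e_m)$ be perfect, with base $S$. Let $\Lambda$ be the group generated by the effects of closed walks in $U$. By Lemma 14(b), the short closed walks suffice, and these form finitely many $G_S$-orbits.

Since $s_i$ and $t_i$ are mutually reachable in $U$, we can compute a walk $\rho=\beta_0e_1\beta_1\cdots e_m\beta_m$ that follows the scheme. Using Lemma 15, we report a zero run if $\mathrm{eff}(\rho)\in\Lambda$. Otherwise, we report that the scheme has no solution.

Suppose $\gamma_0e_1\cdots e_m\gamma_m$ is a solution. Closing $\beta_i$ and $\gamma_i$ with the same return walk shows that $\mathrm{eff}(\beta_i)-\mathrm{eff}(\gamma_i)\in\Lambda$. Summing over $i$ gives $\mathrm{eff}(\rho)\in\Lambda$. So the second report is correct.

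For the first report, let $\gamma$ be a closed walk in $U$. We show that both $\mathrm{eff}(\gamma)$ and $-\mathrm{eff}(\gamma)$ are sums of effects of closed walks through anchors. Then the same holds for $-\mathrm{eff}(\rho)\in\Lambda$, and inserting those walks into $\rho$ gives a zero run.

Choose a finite set $F\subseteq U$ that is a union of closed walks through anchors, contains the edges of $\gamma$, and meets every $G_S$-orbit of $U$. Since $U=U^\flat$, there is a strictly positive $y$ with $\mathbf My=0$. Choose $f\ge0$ that is positive exactly on $F$ and has $\sigma(f)=y$.

Lemma 12 gives a circulation $\bar f$ with effect $0$ that is positive exactly on $HF$. Since $H$ fixes the anchors, every connected component of $HF$ contains an anchor. Scale $\bar f$ so that it is integral and exceeds $\gamma$ everywhere on $HF$. Then $\bar f\pm\gamma$ are integral circulations with effects $\pm\mathrm{eff}(\gamma)$, positive exactly on $HF$. Euler tours of their components are the required closed walks. ∎

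*Proof of Lemma 15.* For an integer vector $u$ and a node $x$, let $u[x]\in(\mathbb Z^d)^{h+1}$ list, for each depth, the sum of $u$ over the nodes of $T_x$ at that depth. We claim that $v\in\Lambda$ if and only if

1. some $u\in\Lambda$ satisfies $u[x]=v[x]$ for all $x\in S$, and
2. for each $x\notin S$, some $u\in\Lambda$ satisfies $u[x]=v[x]$.

These conditions are decidable by integer linear algebra. The tuple $(u[x])_{x\in S}$ is unchanged by $G_S$, so in (1) it suffices to combine the $g_i$ themselves. In (2), only the finitely many $x$ with $v[x]\ne0$ matter. For each of them, the group $\{u[x]\mid u\in\Lambda\}$ is generated by the finitely many non-zero values $g_i[y]$ with $y$ in the $G_S$-orbit of $x$.

The conditions are clearly necessary. Suppose they hold. They are preserved when we subtract an element of $\Lambda$ from $v$. So by (1) we may assume that $v[x]=0$ for all $x\in S$, including the root. We extend this to all nodes, one depth at a time.

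Assume that $v[x]=0$ for all $x\in S$ and all $x$ of depth less than $\ell$. Let $p$ have depth $\ell-1$, and let $x_1,\dots,x_n$ be its children with $v[x_i]\ne0$. They lie outside $S$, and $v[p]=0$ implies $\sum_iv[x_i]=0$.

By (2), choose $u_i\in\Lambda$ with $u_i[x_i]=v[x_i]$. Choose a child $z\notin S$ of $p$ such that $v$ and all $u_i$ vanish on $T_z$. The vector $w_i=u_i-(x_i\ z)u_i$ is in $\Lambda$. It satisfies $w_i[x_i]=v[x_i]$ and $w_i[z]=-v[x_i]$. Moreover, $w_i[y]=0$ for all other $y$ of depth at most $\ell$ and for all $y\in S$.

Subtracting $\sum_iw_i$ from $v$ thus clears all children of $p$ without undoing earlier steps. Only finitely many $p$ need this treatment. After depth $h$, we have $v=0$. ∎

### 7.2 Termination

It remains to prove Proposition 11. Fix an infinite sequence of refinements with edge sets $E=U_0\supseteq U_1\supseteq\cdots$, and let $L_j=L(U_j)$. The bases of these schemes may grow forever. We show that the spaces $L_j$ are nevertheless all invariant for a single base.

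For a non-leaf node $p$ and a set $X$ of its children, let $H(p,X)$ be the group of automorphisms that fix every node outside the subtrees $T_a$, where $a$ ranges over the children of $p$ not in $X$.

**Lemma 16.** *Every non-leaf node $p$ has a finite set $X_p$ of children such that $H(p,X_p)$ preserves every $L_j$.*

*Proof of Proposition 11.* Let $S$ be the least set that contains the root and includes $X_p$ for each non-leaf $p\in S$. Since $T$ has finite height, $S$ is a base. Every element of $G_S$ is a product of elements of the groups $H(p,X_p)$ with $p\in S$. So every $L_j$ is $S$-invariant.

Let $D_j$ be the set of all edges of $E$ that lie on a closed walk with effect in $L_j$. These sets are $S$-invariant and decreasing. Since $E$ has finitely many $G_S$-orbits, $D_j=D_{j+1}$ for some $j$.

Let $e\in U_{j+1}$. Then $e\in U_j^\flat$, so $e\in D_j=D_{j+1}$ by Lemma 8. Thus $e$ lies on a closed walk with effect in $L_{j+1}\subseteq L_j$. This walk lies in $U_{j+1}$ by Lemma 14(a), and hence in $U_{j+1}^\flat$ by Lemma 8(a). Therefore $U_{j+1}=U_{j+1}^\flat$. ∎

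### Proof of Lemma 16

*Idea.* A short cycle can leave only finitely many patterns below a fresh child of $p$. The set of available patterns eventually stabilizes, and boundedly many short cycles witness it. So only boundedly many children are indispensable for some pattern. Every other child can play the role of a fresh one.

Let $S_0\subseteq S_1\subseteq\cdots$ be bases of the schemes, all containing $p$. Then $U_j$, $U_j^\flat$, and $L_j$ are $S_j$-invariant. Below, $a$, $z$, and $z'$ denote children of $p$. A child is *$j$-fresh* if it is not in $S_j$.

Each $T_a$ is a copy of $T'=\mathbb N^{\le h-|p|-1}$. For a vector $u$, let $u|_a$ be the vector $w\mapsto u(aw)$ on $T'$. For a vector $m$ on $T'$, let $a\cdot m$ be its copy on $T_a$, extended by zero.

*Choosing $X_p$.* For a $j$-fresh child $z$, let
$$\Pi_j=\{\mathrm{eff}(\gamma)|_z\mid\gamma\text{ is a short closed walk in }U_j^\flat\}.$$
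By $S_j$-invariance, this set does not depend on $z$ and is closed under $\mathrm{Aut}(T')$. Its vectors have boundedly many non-zero entries, which are bounded integers. So $\Pi_0$ consists of finitely many $\mathrm{Aut}(T')$-orbits, say $c$. The sets $\Pi_j$ decrease, and hence equal some fixed $\Pi$ from an index $j_0$ on.

For a child $a$, define $\Pi_j^a$ in the same way, but with $z\ne a$ and only with walks $\gamma$ such that $a\notin\mathrm{supp}(\gamma)$. This set is also independent of $z$, closed under $\mathrm{Aut}(T')$, and decreasing in $j$. For $j\ge j_0$, call $a$ *pinned at $j$* if $\Pi_j^a\ne\Pi$. A pinned child stays pinned.

At most $crN+1$ children are pinned at any $j$. Indeed, fix a $j$-fresh $z$ and one witnessing walk for each orbit of $\Pi$. A child that differs from $z$ and lies outside the supports of these walks is not pinned at $j$. So only finitely many children are ever pinned.

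Let $X=X_p$ consist of these children and the children in $S_{j_0}$. Put $H=H(p,X)$.

*The space of patterns.* Let $W$ be the set of non-negative rational combinations of vectors from $\Pi$. By Lemmas 8 and 14(b),
$$W=\{u|_z\mid u\in L_i\}\qquad\text{for all }i\ge j_0\text{ and all }i\text{-fresh }z.\tag{2}$$
In particular, $W$ is a vector space closed under $\mathrm{Aut}(T')$.

We prove by induction on $j$ that $H$ preserves $L_j$. For $j\le j_0$, this holds because $H\subseteq G_{S_j}$. So let $j>j_0$, assume that $H$ preserves $L_{j-1}$, and fix a $j$-fresh child $z\notin X$.

*Moving patterns.* We claim that
$$a\cdot m-z\cdot m\in L_j\qquad\text{for all }a\notin X\text{ and }m\in W.\tag{3}$$
We may assume $a\ne z$. Since $W$ is closed under negation, it suffices to prove membership in $K(U_j)$. For this, it suffices to treat $m\in\Pi$.

As $a$ is not pinned, there is a closed walk $\gamma$ in $U_j^\flat$ with $a\notin\mathrm{supp}(\gamma)$ and $\mathrm{eff}(\gamma)|_z=m$. Let $\tau=(a\ z)\in H$. Then
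$$\mathrm{eff}(\tau\gamma)-\mathrm{eff}(\gamma)=a\cdot m-z\cdot m.$$
Since $-\mathrm{eff}(\gamma)\in K(U_j)$, we only need to show that $\tau\gamma$ lies in $U_j$.

Let $C$ be the strongly connected component of $U_j$ that contains $\gamma$. It contains an anchor, so $G_{S_j}$ preserves it. Take a vertex $v$ of $\gamma$ and a $j$-fresh child $z'\notin\mathrm{supp}(v)\cup\{a,z\}$. The vertex $v'=(z\ z')v$ lies in $C$. Its support contains neither $a$ nor $z$, so $\tau v'=v'$.

Let $\delta$ be a closed walk in $C$ through $v'$ and all edges of $\gamma$. Since $U_j\subseteq U_{j-1}^\flat$, we have $\mathrm{eff}(\delta)\in L_{j-1}$. By the induction hypothesis, $\mathrm{eff}(\tau\delta)\in L_{j-1}$ as well. The walk $\tau\delta$ passes through $v'$, so it lies in $U_j$ by Lemma 14(a). Hence so does $\tau\gamma$. This proves (3).

*Invariance.* Let $u\in L_j$ and $\pi\in H$. For $a\notin X$, put $m_a=u|_a$. Since $u\in L_{j_0}$ and $a$ is $j_0$-fresh, (2) gives $m_a\in W$. The automorphism $\pi$ maps $T_a$ onto $T_{\pi a}$ by some $\kappa_a\in\mathrm{Aut}(T')$, and $\pi a\notin X$. By (3),
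$$\pi u-u=\sum_{a\notin X}\big((\pi a)\cdot\kappa_am_a-a\cdot m_a\big)\equiv\sum_{a\notin X}z\cdot(\kappa_am_a-m_a)\pmod{L_j},$$
where only finitely many terms are non-zero.

Each term on the right is in $L_j$. Indeed, by (2) there is $u'\in L_j$ with $u'|_z=m_a$. Let $\hat\kappa\in G_{S_j}$ act as $\kappa_a$ inside $T_z$ and as the identity elsewhere. Then $z\cdot(\kappa_am_a-m_a)=\hat\kappa u'-u'\in L_j$. Therefore $\pi u\in L_j$. ∎

This completes the proofs of Theorem 5 and Theorem 1.

## 8 Conclusion

Integer reachability in data VASS is decidable exactly over the monadically stable data domains. Both domains named in [8] fall on the undecidable side. Ordered atoms have chains. Pairs of equality atoms have paths: let $(a,b)\to(a',b')$ hold when $b=a'$, and take $(0,1),(1,2),(2,3),\dots$

By the classification of Lachlan and Woodrow [17], the infinite homogeneous graphs with a decidable problem are the disjoint unions of equal-sized cliques and their complements. The remaining ones are the random graph, the Henson graphs, and the complements of the latter, and all of these have paths.

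The same dichotomy holds for the question whether two nondeterministic register automata with guessing accept words that are permutations of each other. In one direction, a data VASS adds the letters read by the first automaton and subtracts those read by the second. In the other, one automaton spells out the increments and decrements along a walk from $s$ to $t$, and the second accepts all sequences of cancelling pairs.

Our termination proof gives no complexity bound. The theorem also does not cover $\omega$-categorical domains outside the finite relational setting, such as infinite-dimensional vector spaces over finite fields.
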